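# Number and shape of chimera domains formed from random initial conditions in two-level synchronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of nonlocally coupled oscillators with bistable frequency show domains of two alternating frequencies, separated by incoherent borders. We prove that this pattern forms from random initial conditions and persists for all time, and we determine its statistics. The results concern finite rings of $N$ oscillators with coupling range $S\to\infty$, with $N$ at most a power of $S$ and with fixed coupling constants. Let $\kappa$ be the dimensionless frequency coupling. For $2/3<\kappa<1$ and $N\gg S\sqrt{\ln S}$, the final number of domains is asymptotic to $(N/\pi S)\sqrt{3(3\kappa-2)/(\kappa\ln S)}$. For $N\ll S\sqrt{\ln S}$ only one frequency survives, and in the crossover the multiplicity is distributed as the number of zeros of an explicit Gaussian process. Both ends of the interval of $\kappa$ are sharp. The borders approach a universal pinned profile, with a disordered core of width proportional to $S$. The mean phase velocities form plateaus inside the domains and, at the originally simulated coupling constants, jump randomly between two disjoint bands in the cores.

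## I. Introduction

A chimera state is a pattern in which identical, identically coupled oscillators divide into coherent and incoherent groups [1–3]. In finite rings of phase oscillators such patterns are often long transients [4], and proofs of permanent chimeras usually start from prepared states [5]. Simulations instead tend to start from random data. They report that the number of domains, or multiplicity, falls as the coupling range grows [6,7].

Provata [8] proposed frequency bistability as a mechanism for chimeras and introduced a ring model to test it. Her simulations show domains at two frequency levels, incoherent borders between them, and a multiplicity that depends on the range and strength of the coupling. The model was later extended to bistable amplitudes [9]. In both studies the evidence for the coupled system is numerical.

Two lines of rigorous work are close to this problem. The first concerns stationary patterns of nonlocal bistable media. Pinned fronts and irregular equilibria were constructed in Refs. [10,11]. For a related lattice map, Herrmann, Matthies, Meyer and Wolfrum [12] recently obtained odd fronts and stable fronts with a mixed phase at the interface. These results do not determine which of the many stable patterns a random initial state reaches.

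The second line concerns spinodal decomposition. Fluctuations around an unstable homogeneous state generate the nodal pattern of a Gaussian field, on a scale enlarged by the square root of a logarithm. This was shown for particle systems [13,14] and for the Allen–Cahn equation [15], and we borrow the idea from these works. There it describes a transient stage, after which the interfaces move.

In the present study we determine the state of Provata's ring at $t=\infty$. To our knowledge, no multiplicity law has been derived for this model before. Two difficulties arise. The unstable state is a random mixture of oscillators in two wells, and some of them change well while the instability grows. Also, the borders must be shown never to move, although the continuum equation for them is translation invariant.

Section II treats one oscillator in a prescribed field, and Sec. III states the results for the ring. Section IV derives the multiplicity and the border profile. Section V shows that the interval of coupling constants is sharp, and Sec. VI treats the mean phase velocities. Open problems are collected in the Conclusions.

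## II. The bistable oscillator in a prescribed field

In complex notation, the oscillator of Ref. [8], driven by fields $P(t)$ and $\bar\omega(t)$, obeys

$$
\begin{aligned}
\dot z&=(i\omega-a)z+aR\,z/|z|+\sigma(P-z),\\
\dot\omega&=c_\omega(\omega-\omega_l)(\omega-\omega_c)(\omega-\omega_h)+\sigma_\omega(\bar\omega-\omega).
\end{aligned}\tag{1}
$$

As in the simulations of Ref. [8], we take $c_\omega<0$ and $\omega_{h,l}=\omega_c\pm\Delta$. Put $u=(\omega-\omega_c)/\Delta$ and $m=(\bar\omega-\omega_c)/\Delta$. In units of time $1/(|c_\omega|\Delta^2)$, the frequency equation is

$$
\dot u=-g(u)+\kappa m,\qquad g(u)=u^3-bu,\qquad \kappa=\frac{\sigma_\omega}{|c_\omega|\Delta^2},\quad b=1-\kappa .\tag{2}
$$

Let $b>0$. We write $\Gamma_+(h)$ and $\Gamma_-(h)$ for the largest and smallest real roots of $g(u)=h$. Both increase strictly with $h$. They have opposite signs for $|h|\le h_c=2(b/3)^{3/2}$ and coincide otherwise. For $m=0$, the solution starting at $\xi$ is

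$$
\varphi_t(\xi)=\frac{\xi e^{bt}}{\sqrt{1+w}},\qquad w=\frac{\xi^2(e^{2bt}-1)}{b},\qquad b-\varphi_t^2=\frac{b-\xi^2}{1+w}.\tag{3}
$$

Throughout, $C$ and $c$ denote positive constants independent of $N$ and $S$.

**Lemma 1.** *Let $2/3<\kappa<1$, $\lambda=3\kappa-2$ and $\beta=\min(b,\lambda)/2$. Suppose that $u(0)=\xi$ and $|m(t)|\le\mu(t)=\mu(0)e^{\lambda t}$. While $\mu$ is below a small constant,*

$$
\varphi_t(\xi-p)-\kappa\mu/\lambda\le u(t)\le\varphi_t(\xi+p)+\kappa\mu/\lambda,\tag{4}
$$

*where $p(t)=(3b\kappa/\lambda)\int_0^te^{-bs}\mu(s)\,ds\le Ce^{-\beta t}\mu(t)$.*

*Proof.* The bounds are of Fife–McLeod type [16]. The right side is a supersolution if

$$\dot p\,\partial_\xi\varphi+g(\varphi+\kappa\mu/\lambda)-g(\varphi)\ge0 .$$

Where $\varphi^2\ge b/2$ this holds because $g$ is locally increasing. Elsewhere Eq. (3) gives $w\le1$, so $\partial_\xi\varphi=e^{bt}(1+w)^{-3/2}\ge e^{bt}/3$. The inequality then follows from $g'\ge-b$. The lower bound is symmetric. ∎

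A *mean phase velocity* $\Omega$ is any limit point of $t^{-1}\arg z(t)$, with the argument followed continuously.

**Lemma 2.** *Let $0<\sigma<a$, $|P|\le R$, $0<|z(0)|\le R$ and $\omega(t)\to\omega^\infty$. Then $0<|z|\le R$, $\liminf|z|\ge R(a-\sigma)/(a+\sigma)$, and*

$$
|\Omega-\omega^\infty|\le\nu:=\sigma\sqrt{(a+\sigma)/(a-\sigma)}.
$$

*Proof.* Write $z=re^{i\phi}$ and $Pe^{-i\phi}=P_1+iP_2$. Then $\dot r=aR-(a+\sigma)r+\sigma P_1$, which gives the bounds on $r$, and $\dot\phi=\omega+\sigma P_2/r$. For $k=\sigma/\sqrt{a^2-\sigma^2}$ we have $\sigma\sqrt{1+k^2}=ka$. Hence

$$
\pm(\dot\phi-\omega)-k\dot r/r=k(a+\sigma)+\frac{\sigma(\pm P_2-kP_1)-kaR}{r}\le k(a+\sigma)=\nu .
$$

The time average of $\dot r/r$ vanishes. ∎

## III. Bistable oscillators in a ring with random initial frequencies

On the ring, oscillator $j$ feels the fields $P=(Kz)_j$ and $\bar\omega=(K\omega)_j$, where

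$$(Kz)_j=\frac1{2S}\sum_{0<|k-j|\le S}z_k$$

and indices are taken modulo $N$. The frequencies obey

$$
\dot u=-g(u)+\kappa Ku .\tag{5}
$$

This is a gradient flow with a coercive polynomial potential. By Łojasiewicz's theorem [17], every solution converges to an equilibrium $u^\infty$. Comparison with $\dot u=u-u^3$ gives $|u_j(t)|\le1+Ce^{-t}$ for bounded initial data.

We assume that the values $\xi_j=u_j(0)$ are independent, with a fixed density that is even, bounded and compactly supported. Put $\varepsilon_j=\operatorname{sgn}\xi_j$. We call $j$ *ordinary* if $|\xi_j|\ge S^{-\alpha}$, where $\alpha\in(0,1/4)$ is a small constant fixed below.

Limits are taken as $S\to\infty$, with $2S<N\le S^{n_0}$ for an arbitrary fixed $n_0$. "With high probability" (whp) means with probability tending to one. The limit $t\to\infty$ is always taken first.

A *domain* is a maximal run of at least $S$ consecutive oscillators, other than the whole ring, on which $u^\infty_j$ has one sign. The *multiplicity* $M$ is the number of domains. For $2/3<\kappa<1$ define

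$$
\Lambda=\sqrt{\frac{\kappa\ln S}{3(3\kappa-2)}},\qquad \ell=S\Lambda,\qquad L=N/\ell .
$$

**Theorem 1 (multiplicity).** *Let $2/3<\kappa<1$.*

*(a) If $L\to0$, then whp all frequencies converge to the same level, $\omega_l$ or $\omega_h$.*

*(b) If $L\to L_0\in(0,\infty)$, then $M$ converges in distribution to the number of zeros of the centered stationary Gaussian process on $\mathbb R/L_0\mathbb Z$ with covariance proportional to $\sum_{n\in\mathbb Z}e^{-(y+nL_0)^2/2}$.*

*(c) If $L\to\infty$, then in probability*

$$
M=(1+o(1))\,\frac{N}{\pi S}\sqrt{\frac{3(3\kappa-2)}{\kappa\ln S}} .\tag{6}
$$

To describe the borders we use a smooth random function $\zeta$ on $\mathbb R/L\mathbb Z$, constructed in Sec. IV B. The *borders* are the zeros of $\zeta(\cdot/\ell)$. Let $d_j$ be the distance from $j$ to the nearest border, in units of $S$ and with the sign of $\zeta(j/\ell)$. It is infinite if there is no border.

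We cut the ring into blocks of $S$ to $2S$ sites. A block is *regular* if $\zeta$ is nondegenerate there, in the sense of Sec. IV E. Let $J=\frac12\mathbf 1_{[-1,1]}$, and for a pair of functions $U_\pm$ write $\bar U=(U_++U_-)/2$.

**Theorem 2 (border profile).** *Let $2/3<\kappa<1$. There is an odd, strictly increasing Lipschitz function $H$, depending only on $\kappa$, with*

$$
H=\kappa J*\bar U,\qquad U_\pm=\Gamma_\pm(H),\qquad H(\pm\infty)=\pm\kappa,\tag{7}
$$

*such that the following holds whp for each fixed $\rho>0$. All but $o(L)$ blocks are regular, and the regular blocks contain $M+o(L)$ borders. Every $j$ in a regular block satisfies $|g(u_j^\infty)-H(d_j)|\le\rho$. If $j$ is also ordinary, then*

$$
U_{\varepsilon_j}(d_j-\rho)-\rho\le u_j^\infty\le U_{\varepsilon_j}(d_j+\rho)+\rho .\tag{8}
$$

In particular, all blocks are regular whp when $L$ is bounded. Define $x_0>0$ by $H(x_0)=h_c$. For $|x|<x_0$ we have $U_-<0<U_+$. Each border therefore has a core of about $2x_0S$ oscillators that keeps the random initial signs.

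**Theorem 3 (mean phase velocities).** *Let $2/3<\kappa<1$ and $0<\sigma<a$. For each $\eta>0$ there is $D$ such that the following holds whp, simultaneously for all initial data with $0<|z_j(0)|\le R$.*

*(a) Every $j$ in a regular block with $d_j\ge D$ satisfies*

$$|\Omega_j-\omega_h|\le\eta,\qquad \limsup_{t\to\infty}\frac1t\int_0^t|\dot z_j-i\omega_hz_j|^2\,ds\le\eta .$$

*The same holds with $\omega_l$ when $d_j\le-D$.*

*(b) Suppose that $\nu<\Delta\min(\sqrt b,1-\sqrt b)$. There are constants $x_1,c_1>0$ with the following property. Among the oscillators within $x_1S$ of any border in a regular block, a fraction $1-o(1)$ have $\Omega_j$ at distance at least $c_1$ from both levels. A fraction at least $1/2-o(1)$ satisfy $|\Omega_{j+1}-\Omega_j|\ge c_1$.*

**Theorem 4 (sharpness).** *(a) If $0<\kappa<2/3$, then whp $M=0$, and in every interval of $S$ oscillators all but $o(S)$ end on the side of $\omega_c$ where they started.*

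*(b) If $\kappa>1$, there is $c>0$ such that, for large $S$ and $N\le cS\ln S$, almost surely all frequencies converge to the same level.*

The working parameters of Ref. [8] are $c_\omega=-1$, $(\omega_l,\omega_c,\omega_h)=(1,3,5)$, $a=R=1$, $\sigma=1/2$ and $\sigma_\omega=3$. They give $\kappa=3/4$ and

$$\nu=\sqrt3/2<1=\Delta\min(\sqrt b,1-\sqrt b).$$

Thus Theorems 1–3 all apply, and Eq. (6) becomes $M\simeq N/(\pi S\sqrt{\ln S})$. At $N=1000$ and $S=40$ this expression equals $4.1$, while the run displayed in Ref. [8] has four domains. The comparison is only indicative, since the theorem is asymptotic.

The proof follows the stages of the dynamics:

1. The oscillators fall into the wells $u=\pm\sqrt b$ according to their initial signs.
2. This mixture is unstable, with rate $\lambda=\kappa-2b$. Sampling fluctuations of size $S^{-1/2}$ grow for a time of about $\ln S/(2\lambda)$ and are smoothed over the length $\ell$.
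3. Near each zero of the resulting Gaussian field, the two populations approach the profile (7).
4. Oscillators that have changed well do not return under a small shift of the border. This hysteresis pins the border permanently.

## IV. Dependence on the coupling range

This section proves Theorems 1 and 2. Norms are supremum norms, $m=Ku$ and $v_j(t)=\varphi_t(\xi_j)$. Set

$$
t_0=(\ln\ln S)^2,\qquad X=t_0^2,\qquad \mu(t)=(\ln S)^2S^{-1/2}e^{\lambda t}.
$$

Define $T$ by $S^{-1/2}e^{\lambda T}=e^{-t_0}$, and put $\tau=T-t_0$ and $\mu_T=\mu(T)$. Note that $e^{Ct_0}=S^{o(1)}$ and $X=\Lambda^{o(1)}$, while $e^{-ct_0}$ is smaller than every power of $1/\Lambda$.

### A. Growth of the fluctuations

Let $G(\xi;t,s)=\exp[-\int_s^tg'(\varphi_r(\xi))\,dr]\le e^{b(t-s)}$ and $q(u)=3bu-u^3$. Whp, every interval $I$ of at most $2S$ sites satisfies

$$
\Big|\sum_{k\in I}\big[F(\xi_k)-\mathbb EF(\xi)\big]\Big|\le|I|^{1/2}\ln S\tag{9}
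$$

for all of the following functions $F$, with $0\le s\le t\le T$:

$$
\operatorname{sgn}\xi,\quad \mathbf 1_{|\xi|<S^{-\alpha}},\quad \varphi_t(\xi),\quad \varphi_t(\xi\pm p(t)),\quad q(\varphi_t(\xi)),\quad |q'(\varphi_t(\xi))|,\quad e^{-b(t-s)}G .
$$

Indeed, these functions are uniformly bounded, so Hoeffding's inequality bounds each failure probability by $2e^{-c(\ln S)^2}$. They are Lipschitz in $t$ and $s$, so polynomially many times suffice. The same estimate holds for sums of $\varepsilon_k\varepsilon_{k+1}$.

We work on this event. In particular, only a fraction $O(S^{-\alpha})$ of any neighborhood is not ordinary. Since $g'\ge-b$ and $b+\kappa=1$, Gronwall's inequality gives

$$
\|u(t)-v(t)\|+\|m(t)\|\le Ce^{t}S^{-1/2}\ln S .\tag{10}
$$

To obtain the true growth rate, write Eq. (5) as $\dot u=Au+q(u)$ with $A=\kappa K-2b$. Then

$$
e^{tA}=e^{-2bt}+B_t(K)K,\qquad B_t(r)=e^{-2bt}\,\frac{e^{\kappa tr}-1}{r}.
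$$

Both $e^{tA}$ and $B_t(K)$ have norm at most $e^{\lambda t}$.

**Lemma 3.** *For $t\le T$ we have $\|m(t)\|\le\mu(t)$. For ordinary $j$,*

$$
u_j(T)=\varepsilon_j\sqrt b+[B_\tau(K)m(t_0)]_j+O(\mu_Te^{-\beta t_0}).\tag{11}
$$

*Proof.* Suppose that $\|m\|\le\mu$ up to time $t$. Lemma 1 and Taylor's formula give

$$
|q(u_k)-q(v_k)|\le C\big[\varphi_t(\xi_k+p)-\varphi_t(\xi_k-p)+\mu|q'(v_k)|+\mu^2\big].
$$

The first difference has mean at most $Cp$, because $\varphi_t$ is monotone and the density is bounded. By Eq. (3), $\mathbb E|q'(v_k)|\le Ce^{-bt}$, and by symmetry $\mathbb Eq(v_k)=0$. Thus (9) yields

$$
\|Kq(u(t))\|\le C\mu(t)\,[e^{-\beta t}+\mu(t)].\tag{12}
$$

Fix a large constant $t_*$. By (10), $\|m\|=o(\mu)$ on $[0,t_*]$. Afterwards, Duhamel's formula for $\dot m=Am+Kq(u)$ gives

$$\|m(t)\|\le\mu(t)\,[o(1)+Ce^{-\beta t_*}+C\mu_T]\le\mu(t)/2 .$$

By continuity the bound holds up to $T$.

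Choose $\alpha$ so small that $p(T)\le S^{-\alpha}/2$ and $S^{2\alpha}e^{-bT}\le S^{-\alpha}$. For ordinary $j$ and $s\in[T/2,T]$, Eqs. (3) and (4) give $u_j(s)=\varepsilon_j\sqrt b+O(\mu_T)$. Since $q'(\pm\sqrt b)=0$, it follows that $q(u_j(s))=2b\varepsilon_j\sqrt b+O(\mu_T^2)$. Now

$$
u(T)=B_\tau(K)m(t_0)+e^{-2b\tau}u(t_0)+\int_{t_0}^Te^{-2b(T-s)}q(u)\,ds+\int_{t_0}^TB_{T-s}(K)Kq(u)\,ds .
$$

At site $j$ the two middle terms sum to $\varepsilon_j\sqrt b+O(\mu_T^2)$. By (12), the last term is $O(\mu_Te^{-\beta t_0})$. ∎

### B. The Gaussian field

**Lemma 4.** *There are a deterministic $\delta\ge e^{-2t_0}$ and a smooth random function $\zeta$ on $\mathbb R/L\mathbb Z$ with the following properties.*

*(i) Whp, $\delta|\zeta(j/\ell)|\le2\mu_T$ for all $j$, and for ordinary $j$*

$$
u_j(T)=\varepsilon_j\sqrt b+\delta\,[\zeta(j/\ell)+O(\Lambda^{-3})].\tag{13}
$$

*(ii) $\zeta$ is a sum of independent centered functions. Each is bounded by $S^{-1/2+o(1)}$, together with its first three derivatives.*

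*(iii) The covariance of $\zeta$ at separation $y$ is $\sum w(\vartheta)e^{i\vartheta y}/\sum w(\vartheta)$, summed over $\vartheta\in(2\pi/L)\mathbb Z$. Here $w(0)=1$, $0\le w\le Ce^{-c\vartheta^2}$, and $w\to e^{-\vartheta^2/2}$ locally uniformly.*

*Proof.* For $t\le t_0$, linearization around $v$ and (10) give

$$
u_k(t)-v_k(t)=\kappa\int_0^tG(\xi_k;t,s)\,m_k(s)\,ds+O(S^{-1+o(1)}).
$$

We replace $G$ by its mean $\bar G(t,s)$. By (9) and (10), $m=Kv+K(u-v)$ varies by at most $S^{-3/4+o(1)}$ over $\sqrt S$ sites. Cut each neighborhood into $O(\sqrt S)$ intervals of at most $\sqrt S$ sites, and apply (9) to $G$ on each. This gives

$$
m(t)=Kv(t)+\kappa\int_0^t\bar G(t,s)Km(s)\,ds+O(S^{-3/4+o(1)}).
$$

Define $Y_1(t,\xi)=\varphi_t(\xi)$ and $Y_{n+1}(t,\xi)=\kappa\int_0^t\bar G(t,s)Y_n(s,\xi)\,ds$. Iteration yields

$$
m_j(t_0)=\sum_{n\ge1}\sum_k(K^n)_{jk}Y_n(t_0,\xi_k)+O(S^{-3/4+o(1)}).\tag{14}
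$$

Each $Y_n$ is odd in $\xi$ and has the sign of $\xi$. Moreover $|Y_n|\le|\xi|e^{bt}(\kappa t)^{n-1}/(n-1)!$. Put $Y(r,\xi)=\sum_nr^nY_n(t_0,\xi)$.

We need a lower bound on $|Y(1,\xi)|$. Let $\xi_*\ge1$ bound the support of the density, and put $E(t)=G(\xi_*;t,0)$. Then $ce^{-2bt}\le E(t)\le1$ and $\bar G(t,s)\ge E(t)/E(s)$. Hence $f(t)=\sum_n|Y_n(t,\xi)|/E(t)$ satisfies $f\ge c|\xi|+\kappa\int_0^tf$. Therefore

$$
c|\xi|e^{\lambda t_0}\le|Y(1,\xi)|\le|\xi|e^{t_0}.\tag{15}
$$

The terms with $n>t_0^2$ contribute $o(|\xi|)$. So the ratio $Y(r,\xi)/Y(1,\xi)$, which lies in $[0,1]$ for $0\le r\le1$, tends to one uniformly when $1-r=O(\Lambda^{-2})$.

The eigenvalues of $K$ are $\hat K_\theta=S^{-1}\sum_{n=1}^S\cos n\theta$, with $\theta\in(2\pi/N)\mathbb Z\cap(-\pi,\pi]$. Define

$$
\zeta(y)=\frac1{N\delta}\sum_{k=1}^N\ \sum_{|\theta|\le1/S}e^{i\theta(\ell y-k)}B_\tau(\hat K_\theta)\,Y(\hat K_\theta,\xi_k),
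$$

with $\delta$ chosen so that the variance is one. The covariance has the form stated in (iii), with

$$
w(\ell\theta)=\frac{B_\tau(\hat K_\theta)^2\,\mathbb EY(\hat K_\theta,\xi)^2}{B_\tau(1)^2\,\mathbb EY(1,\xi)^2}\,\mathbf 1_{|\theta|\le1/S}.
$$

For $|\theta|\le1/S$ we have $\hat K_\theta\ge1/2$ and $1-\hat K_\theta\ge cS^2\theta^2$. This gives $B_\tau(\hat K_\theta)\le2B_\tau(1)e^{-c\ell^2\theta^2}$. For bounded $\ell\theta$,

$$2\kappa\tau(1-\hat K_\theta)\sim\kappa\tau S^2\theta^2/3\sim\ell^2\theta^2/2 .$$

This proves (iii).

Since $\sum w\ge cL$, Eq. (15) gives $\delta\ge ce^{\lambda T}\ell^{-1/2}=ce^{-t_0}\Lambda^{-1/2}$. The $k$th summand of $\zeta$ and its first three derivatives are at most $Ce^{\lambda\tau+t_0}\max(1,L)/(N\delta)\le S^{-1/2+o(1)}$. This proves (ii).

For (i), insert (14) into (11). The error in (14) becomes $O(S^{-1/4+o(1)})$. It remains to bound the omitted modes $|\theta|>1/S$.

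For these modes $|\hat K_\theta|\le\min\{1-c,\ C/(S|\theta|)\}$. Hence $|B_\tau(\hat K_\theta)|\le S^{1/2-c}$ and $N^{-1}\sum\hat K_\theta^2\le C/S$. By Parseval's identity, the coefficients of the variables $Y_n(t_0,\xi_k)$, $1\le k\le N$, in the omitted part have Euclidean norm $O(S^{-c})$, uniformly in $n$. Also $\sum_n\sup|Y_n|\le Ce^{t_0}$. Hoeffding's inequality therefore bounds the omitted part by $S^{-c/2}$ at all sites, whp.

All these errors are both $O(\delta\Lambda^{-3})$ and $o(\mu_T)$. Finally, $\|B_\tau(K)m(t_0)\|\le\mu_T$. ∎

### C. The border profile

On the scale $x=j/S$, the two populations $\varepsilon=\pm$ will be compared with solutions of

$$
\partial_tW_\pm=-g(W_\pm)+\kappa J*\bar W .\tag{16}
$$

This flow preserves order, monotonicity in $x$, the range $[-1,1]$, and the symmetry $W_+(x)=-W_-(-x)$. For symmetric pairs and $x>0$,

$$J*\bar W(x)=\int_0^\infty[J(x-y)-J(x+y)]\,\bar W(y)\,dy .$$

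The kernel is nonnegative, so comparison also holds on the half-line. Half-line comparison with ramps is used for scalar odd fronts in Ref. [12].

Let $\psi_Z(x)=\max(-Z,\min(x,Z))$. For $Z\ge2$ and $x\ge0$ we have $J*\psi_Z\ge(1-1/Z)\psi_Z$. Fix $X_0=\max(2,4\kappa/\lambda)$. Choose $s_0>0$ so that, for $0\le y\le s_0X_0$,

$$
g(\pm\sqrt b+y)\le(2b+\lambda/4)y,\qquad -\sqrt b+y<-\sqrt{b/3},\qquad \sqrt b+y\le1 .
$$

At the ramp $\pm\sqrt b+s\psi_{X_0}$ with $0<s\le s_0$, the right side of (16) is then at least $(\lambda/2)s\psi_{X_0}$ on $x>0$.

Let $W^0$ start from the ramp with $s=s_0$. It increases with $t$ on $x>0$. It therefore converges pointwise to a symmetric, nondecreasing stationary pair $U_\pm$. We check that $H=\kappa J*\bar U$, which is odd and Lipschitz, has the properties in Theorem 2.

*Branches.* For $x>0$ we have $U_+\ge\sqrt b$, so $U_+=\Gamma_+(H)$. The initial value of $W^0_-(x)$ lies on the left increasing branch of $g$ and satisfies $g(W_-^0)\le H(x)$. It is thus at most $\Gamma_-(H(x))$. The forcing never exceeds $H(x)$, so this bound persists and $U_-=\Gamma_-(H)$. Symmetry covers $x\le0$.

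*Limits.* Write $U_\pm(+\infty)=\bar u\pm e$, where $\bar u>0$. Stationarity gives

$$\bar u^2+3e^2=1,\qquad e\,(3\bar u^2+e^2-b)=0 .$$

If $e\ne0$, then $8\bar u^2=3b-1=-\lambda<0$, which is impossible. Hence $U_\pm(+\infty)=1$ and $H(+\infty)=\kappa>h_c$.

*Strict monotonicity.* Almost everywhere, $H'(x)=\frac\kappa2[\bar U(x+1)-\bar U(x-1)]$. If $H$ were constant on an interval, then $\bar U$, and hence $H$, would be constant on the interval enlarged by one on each side. Repeating this contradicts the limits.

**Lemma 5.** *Given $\rho,\eta>0$, there is $t_1$ with the following property. If $X\ge X_0$ and $0<sX\le s_0X_0$, the solution of (16) starting from $\pm\sqrt b+s\psi_X$ satisfies $W_\pm(x,t_s)\le U_\pm(x+\rho)+\eta$ for all $x$, at the time $t_s=t_1+(2/\lambda)\ln(s_0/s)$.*

*Proof.* On $x>0$ we have $s\psi_{X_0}\le s\psi_X\le s_0\psi_{X_0}$. The ramp with slope $se^{\lambda t/2}$ is a subsolution there until its slope reaches $s_0$. Hence $W^0(t_1)\le W(t_s)\le U$ on $x>0$, and by symmetry $W(t_s)\le W^0(t_1)$ on $x\le0$.

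The functions $W^0_\pm(t)$ are nondecreasing, and $U_\pm(-\infty)=-1$. Convergence on a long finite grid of spacing $\rho$ therefore gives $W^0_\pm(x,t_1)\le U_\pm(x+\rho)+\eta$ on $x\le0$, for large $t_1$. ∎

### D. Pinning of the borders

Translates of $U$ cannot serve as barriers for all time, because they leave no margin for sampling errors. We create a margin by holding in the lower well a thin strip of the $+$ population that has already fallen into it.

**Lemma 6.** *For each small $\rho>0$ there are $\eta>0$ and nondecreasing functions $V_\pm$, constant near $-\infty$ and near $+\infty$, such that*

$$
U_\pm(x+\rho)+\eta\le V_\pm(x)\le U_\pm(x+3\rho)+\rho,\qquad -g(V_\pm)+\kappa J*\bar V\le-\eta .\tag{17}
$$

*Proof.* For a bounded increasing function $f$ define

$$
F_-[f]=\Gamma_-(f),\qquad
F_+[f](x)=\begin{cases}\Gamma_+(f(x)),&x\ge-x_0-\rho,\\ \Gamma_-(f(x)),&x<-x_0-\rho,\end{cases}
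\qquad \mathcal Tf=\kappa J*\bar F[f].
$$

The map $\mathcal T$ preserves order. The function $H(\cdot+\rho)$ is a fixed point, since $\Gamma_+=\Gamma_-$ below $-h_c$.

Put $f_0=H(\cdot+2\rho)$. Then $F_\pm[f_0]\le U_\pm(\cdot+2\rho)$, strictly for the $+$ component on $(-x_0-2\rho,-x_0-\rho)$. Thus $\mathcal Tf_0\le f_0$, with strict inequality at $-x_0$.

The iterates $f_n=\mathcal T^nf_0$ are continuous and strictly increasing in $x$. They decrease with $n$ and stay above $H(\cdot+\rho)$. If $f_{n+1}(x)<f_n(x)$, then $f_{n+2}<f_{n+1}$ on $(x-1,x+1)$. So $\mathcal Tf_n<f_n$ on any given compact interval, once $n$ is large.

Near $h=\pm\kappa$ the functions $\Gamma_\pm$ coincide, and $\kappa\Gamma_\pm'$ is close to $\kappa/(2+\kappa)<1/2$. Hence there is $X_1$, independent of $n$, such that for small $\epsilon>0$

$$\mathcal T(f_n+\epsilon)\le f_n+\epsilon/2\qquad\text{on } |x|\ge X_1 .$$

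Fix $n$ with $\mathcal Tf_n<f_n$ on $[-X_1,X_1]$. The function $f_n$ takes each of the values $\pm h_c$ only once. By dominated convergence, $\mathcal T(f_n+\epsilon)\to\mathcal Tf_n$ uniformly on this interval as $\epsilon\to0$. For small $\epsilon$ the displayed inequality therefore holds everywhere.

Set $V_\pm=F_\pm[f_n+\epsilon]$. Then $g(V_\pm)=f_n+\epsilon\ge\kappa J*\bar V+\epsilon/2$. The lower bound in (17) follows from $\Gamma_\pm(h+\epsilon)\ge\Gamma_\pm(h)+c\epsilon$. For the upper bound, note that $f_n+\epsilon\le H(\cdot+3\rho)$ on $[-X_1,X_1]$ for small $\epsilon$, and that $\Gamma_\pm$ are Lipschitz on the values taken outside this interval.

Finally, replace $V_\pm$ by $V_\pm\circ\psi_Z$ with $Z$ large. The change is uniformly small, so (17) holds with a smaller $\eta$. ∎

We now return to the finite ring, extended periodically to $\mathbb Z$. For real $x_*$ put $x_k=k/S-x_*$. Summation by parts and (9) show that, uniformly over monotone pairs $W_\pm$ with a common bound,

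$$
\sum_lK_{kl}W_{\varepsilon_l}(x_l)=J*\bar W(x_k)+O(S^{-1/2}\ln S).\tag{18}
$$

**Lemma 7.** *Let $e^{-3t_0}\le s\le C\mu_T$. Suppose that $u_k(T)\le\varepsilon_k\sqrt b+sx_k$ for all ordinary $k$ with $|x_k|\le X$. Then, for large $S$, $u_k^\infty\le V_{\varepsilon_k}(x_k)$ for all ordinary $k$ with $|x_k|\le X/8$.*

*Proof.* Let $W$ be the solution in Lemma 5, applied with $\eta/2$. Put $e_k(t)=[u_k(T+t)-W_{\varepsilon_k}(x_k,t)]_+$ for ordinary $k$, and $e_k=0$ otherwise. By (18), in the sense of upper derivatives,

$$\dot e\le be+\kappa Ke+CS^{-\alpha}.$$

Initially $e$ is bounded and vanishes for $|x_k|\le X$. The operator $K$ multiplies $\cosh x_k$ by at most two, so

$$e_k(t)\le Ce^{2t}\,(S^{-\alpha}+e^{-X}\cosh x_k).$$

At $t_s=O(t_0)$ this is $o(1)$ for $|x_k|\le X/2$. Hence $u_k(T+t_s)<V_{\varepsilon_k}(x_k)$ at the ordinary sites in that range.

Consider the two-sided barrier

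$$u^*_k=V_{\varepsilon_k}\big(\max\{x_k,\,-X/3-x_k\}\big).$$

For $|x_k|\ge X/2$ it is at least $1+\eta$, so it exceeds $u_k$ at all times after $T$. At time $T+t_s$ it exceeds $u_k$ at every ordinary site.

Each component of the barrier is constant near the junction $x=-X/6$, so (18) applies in every neighborhood. At a first contact at an ordinary site, Eqs. (17) and (18) would give

$$\dot u_k\le-\eta+O(S^{-\alpha})<0 .$$

This is impossible, so the barrier holds forever. It equals $V_{\varepsilon_k}(x_k)$ for $|x_k|\le X/8$. ∎

The lemma also holds after the changes $k\to-k$ and $u\to-u$.

### E. Counting the domains

Consider a block whose first site is $\ell y$. We call it *regular* if $|\zeta''|\le\Lambda^{1/4}$ on $[y-1,y+1]$ and

$$|\zeta'(y)|>\Lambda^{-1/4}\quad\text{or}\quad|\zeta(y)|>\Lambda^{-9/8}.$$

By Lemma 4 and Rosenthal's inequality, $\zeta$ and its first three derivatives have bounded moments of every order. So does the supremum of $|\zeta''|$ over a unit interval. Together with the Berry–Esseen bound for $\zeta(y)$, this shows that a block is irregular with probability $O(\Lambda^{-9/8})$. There are at most $L\Lambda$ blocks, so the number $n_{\rm irr}$ of irregular ones satisfies

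$$\mathbb E\,n_{\rm irr}=O(L\Lambda^{-1/8}).\tag{19}$$

*Proof of Theorem 2.* Within $3XS$ sites of a regular block there are two possibilities.

- If $|\zeta'(y)|>\Lambda^{-1/4}$, then $\zeta$ is strictly monotone there. By (13), on ordinary sites $u_k(T)-\varepsilon_k\sqrt b$ is an affine function of $k/S$ up to an error $o(s)$, where $s=\delta|\zeta'(y)|/\Lambda$ is its absolute slope.
- Otherwise $|\zeta|\ge\Lambda^{-9/8}/2$ throughout, and we put $s=\delta\Lambda^{-2}$.

In both cases Lemma 4 gives $e^{-3t_0}\le s\le C\mu_T$.

Let $j$ lie within $XS$ sites of the block. Suppose first that $|d_j|\le X/10$, which forces the first case. Apply Lemma 7 and its mirror image, with $x_*$ displaced by $\rho$ to either side of the zero. By (17) this gives (8), with $4\rho$ in place of $\rho$, at all ordinary sites within $S$ of $j$.

Suppose next that $d_j<-X/10$. After a reflection if necessary, the hypothesis of Lemma 7 holds with $x_j=-X/20$. Hence $-1\le u_k^\infty\le-1+2\rho$ at the same sites. The case $d_j>X/10$ is symmetric.

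Since $\rho$ is arbitrary, (8) follows. Inserting it into $g(u_j^\infty)=\kappa(Ku^\infty)_j$ and using (18) gives the estimate for $g(u^\infty_j)$.

It remains to compare borders with domains. In a stretch of regular blocks, the borders are simple zeros, at least $XS$ sites apart. Fix a small $\rho'>0$. Every site with $|d_j|\ge x_0+\rho'$ has $|g(u_j^\infty)|>h_c$, so $u_j^\infty$ has the sign of $d_j$. Each arc between consecutive borders thus contributes one domain.

Any other domain would lie in a region $|d_j|\le x_0+\rho'$. It would then contain $S/2$ consecutive sites with $|d_j|\le x_0-\rho'$. By (8) and (9), both signs occur among those sites, so there is no other domain.

Let $M_\zeta$ count the sign changes of $\zeta$ along the first sites of the blocks. We have shown that

$$|M-M_\zeta|\le Cn_{\rm irr}.\tag{20}$$

The same bound holds for the difference between $M$ and the number of borders in regular blocks. Equation (19) completes the proof. ∎

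*Proof of Theorem 1.* If $L$ is bounded, then $n_{\rm irr}=0$ whp, and $M$ is the number of zeros of $\zeta$.

(a) The value $\zeta(0)$ is asymptotically standard normal, and the oscillation of $\zeta$ is at most $L\sup|\zeta'|\to0$. So whp $\zeta$ has no zero, and all $u_j^\infty$ have one sign. Evaluating (5) at the smallest and largest components shows that such an equilibrium is $u\equiv\pm1$.

(b) Rescale the circle to fixed length. Lemma 4, the central limit theorem and the moment bounds give convergence of $\zeta$ in distribution in $C^1$. Poisson summation identifies the limiting covariance. By Bulinskaya's lemma [18], the limit almost surely has only simple zeros. The number of zeros is continuous in $C^1$ at such functions.

(c) Let $\mathcal C(y)$ be the covariance of $\zeta$. By Lemma 4(iii), $\mathcal C(y)-e^{-y^2/2}\to0$ uniformly for $|y|\le L/2$. Also $\mathcal C''(0)\to-1$, and the fourth derivative is bounded.

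Two standard normal variables with correlation $\mathcal C$ have opposite signs with probability $\pi^{-1}\arccos\mathcal C$. Apply Lindeberg's replacement method, with the sign function smoothed on the scale $\Lambda^{-2}$. It shows that this formula holds for two values of $\zeta$, with error

$$O(\Lambda^{-2}+\Lambda^6S^{-1/2+o(1)}).$$

Consecutive blocks have separation $y\in[1/\Lambda,2/\Lambda]$. A sign change between them therefore has probability $(1+o(1))y/\pi$. Summing gives $\mathbb EM_\zeta/L\to1/\pi$.

Now keep only a subgrid of spacing $\eta+o(1)$ in $y$. Its number of sign changes, $M^\eta$, is at most $M_\zeta$. The central limit theorem for four values, together with the decay of $\mathcal C$, gives $\operatorname{Var}M^\eta=o(L^2)$. Thus, in probability,

$$M^\eta/L\to\frac{\arccos e^{-\eta^2/2}}{\pi\eta}.$$

The right side tends to $1/\pi$ as $\eta\to0$, so $M_\zeta/L\ge1/\pi-o(1)$ whp. Since the mean tends to $1/\pi$, we obtain $M_\zeta/L\to1/\pi$ in probability. Equations (19) and (20) now give (6). ∎

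## V. Dependence on the frequency coupling constant

Below $\kappa=2/3$ the random mixture is stable. Above $\kappa=1$ the function $g$ is monotone, and the hysteresis used in Lemma 6 is lost.

*Proof of Theorem 4(a).* Equation (10) still holds for $t\le t_0$. Hence $u_j(t_0)=\varepsilon_j\sqrt b+o(1)$ whenever $|\xi_j|\ge1/t_0$. By Hoeffding's inequality, whp the other sites form a fraction $o(1)$ of every interval of $S$ sites, and the signs in each such interval are balanced up to $o(S)$.

Since $g'(\pm\sqrt b)=2b>\kappa$, there is a small $\eta>0$ with

$$g(\pm\sqrt b+\eta)>\kappa\eta,\qquad g(\pm\sqrt b-\eta)<-\kappa\eta .$$

While all sites with $|\xi_j|\ge1/t_0$ satisfy $|u_j-\varepsilon_j\sqrt b|\le\eta$, we have $\|m\|\le\eta+o(1)$. The vector field then points strictly inward at the ends of these intervals. The sites stay in them forever, and both signs occur in every interval of $S$ sites. ∎

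*Proof of Theorem 4(b).* We show that every nonconstant equilibrium $u$ is linearly unstable. On $[-1,1]$ we now have $\kappa-1\le g'\le\kappa+2$. Put $e_j=u_{j+1}-u_j$. From $g(u)=\kappa Ku$ it follows that $|e_j|\le C/S$.

Let $D_j=u_j^2+u_ju_{j+1}+u_{j+1}^2+\kappa-1$ be the secant slope of $g$, and put $Q=\kappa\operatorname{diag}(D_j)^{-1}K$. Then

$$Qe=e,\qquad \textstyle\sum_je_j=0,\qquad g'(u_j)\le(1+C/S)D_j .$$

Cut the ring into intervals of $S/4$ to $S/2$ sites, and let $n=\lceil4N/S\rceil+1$. The random walk with matrix $K$ steps into its own interval, or into a specified adjacent one, with probability at least $1/10$. So the entries of $K^n$ lie between $10^{-n}/(2S)$ and $1/(2S)$. Those of $Q^n$ lie between $q_-=e^{-Cn}/S$ and $q_+=e^{Cn}/S$.

The positive and negative parts $e^\pm$ each have sum $\|e\|_1/2$, and $|e_j|\le q_+\|e\|_1$. Therefore, componentwise,

$$
Q^n|e|=|e|+2\min(Q^ne^+,Q^ne^-)\ge|e|+q_-\|e\|_1\ge(1+q_-/q_+)\,|e| .
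$$

The spectral radius of $Q$ is thus at least $1+e^{-C'n}$. This exceeds $1+C/S$ when $N\le cS\ln S$ with $c$ small.

Consequently $\kappa\operatorname{diag}(g'(u_j))^{-1}K$ has a Perron eigenvalue larger than one. The symmetric Jacobian $\kappa K-\operatorname{diag}g'(u_j)$ has a positive quadratic form on the Perron vector, so $u$ is unstable. The constant state $u\equiv0$ is unstable as well.

By the center-stable manifold theorem [19], orbits that remain near an unstable equilibrium lie in a manifold of positive codimension. Countably many such neighborhoods cover all unstable equilibria, so together they attract a set of measure zero. Almost every orbit therefore converges to $u\equiv\pm1$. ∎

With the other parameters of Ref. [8], the interval $2/3<\kappa<1$ is $8/3<\sigma_\omega<4$. At $S=40$, Ref. [8] also finds domains somewhat below $8/3$. Under our assumptions on the initial data, Theorem 4(a) shows that the probability of such domains vanishes as $S\to\infty$.

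## VI. Mean phase velocities of coherent and incoherent elements

In this section time is measured as in Eq. (1). The bound $\max_j|z_j|\le R$ is preserved by the flow, so Lemma 2 applies to every oscillator.

*Proof of Theorem 3(a).* Fix a large integer $n$. The proof of Theorem 2 covers all sites within $XS$ of a regular block. So if $D$ is large and $d_j\ge D$, then $|\omega_k(t)-\omega_h|\le1/n$ for $|k-j|\le nS$ and all large $t$. In the rotating frame $\tilde z_k=z_ke^{-i\omega_ht}$,

$$
\dot{\tilde z}_k=-a\big(\tilde z_k-R\tilde z_k/|\tilde z_k|\big)-\sigma\big(\tilde z_k-(K\tilde z)_k\big)+i(\omega_k-\omega_h)\tilde z_k .
$$

These velocities are uniformly bounded. With $\chi_k=[1-|k-j|/(nS)]_+$, define the localized energy

$$
\mathcal E=\sum_k\chi_k^2\Big[\frac a2(|\tilde z_k|-R)^2+\frac\sigma4\sum_lK_{kl}|\tilde z_k-\tilde z_l|^2\Big].
$$

Let $\langle\cdot,\cdot\rangle$ be the real inner product on $\mathbb C$. Differentiation gives

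$$
\dot{\mathcal E}=\sum_k\chi_k^2\Big[-|\dot{\tilde z}_k|^2+(\omega_k-\omega_h)\langle\dot{\tilde z}_k,i\tilde z_k\rangle\Big]+\frac\sigma2\sum_{k,l}K_{kl}(\chi_l^2-\chi_k^2)\langle\dot{\tilde z}_k,\tilde z_k-\tilde z_l\rangle .
$$

For neighbors, $|\chi_l^2-\chi_k^2|\le2\chi_k/n+1/n^2$, and only $O(nS)$ sites contribute. Young's inequality yields

$$\dot{\mathcal E}\le-\tfrac12\sum_k\chi_k^2|\dot{\tilde z}_k|^2+CS/n .$$

The energy is bounded in time, and $\chi_k\ge1/2$ on the neighborhood of $j$. Hence the field $\tilde P=(K\tilde z)_j$ varies slowly: the upper time average of $|\dot{\tilde P}|^2$ is at most $C/n$. For the single oscillator $j$,

$$
\frac{d}{dt}\Big[\frac a2(|\tilde z_j|-R)^2+\frac\sigma2|\tilde z_j-\tilde P|^2\Big]\le-|\dot{\tilde z}_j|^2+C/n+C|\dot{\tilde P}| .
$$

So the upper time average of $|\dot{\tilde z}_j|^2=|\dot z_j-i\omega_hz_j|^2$ is at most $Cn^{-1/2}$. The lower bound on $|z_j|$ in Lemma 2 then gives $|\Omega_j-\omega_h|\le Cn^{-1/4}$. Taking $n$ large proves the claim, and the lower level is treated in the same way. ∎

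*Proof of Theorem 3(b).* The profiles $U_\pm$ are continuous at zero, where they equal $\pm\sqrt b$. Given $\eta'>0$, choose $x_1$ and $\rho$ small. For ordinary $j$ with $|d_j|\le x_1$, Eq. (8) and Lemma 2 give

$$|\Omega_j-\omega_c-\varepsilon_j\Delta\sqrt b|\le\nu+\eta' .$$

For small $\eta'$, the hypothesis on $\nu$ separates these two bands from each other and from $\omega_l$ and $\omega_h$. By (9) and its analogue for $\varepsilon_j\varepsilon_{j+1}$, a fraction $1-o(1)$ of these sites are ordinary, and a fraction $1/2+o(1)$ have $\varepsilon_{j+1}\ne\varepsilon_j$. ∎

## VII. Conclusions

Frequency bistability produces permanent chimera patterns from random initial data, including at the coupling constants of the original simulations. For $2/3<\kappa<1$, the domains of a long ring have mean length $\pi\ell$, of order $S\sqrt{\ln S}$. The borders have width of order $S$ and a permanently disordered core. Neither the limiting profile nor the multiplicity law depends on the initial density.

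One consequence is that the ratio $r=2S/N$ does not by itself control the multiplicity. At fixed $r$ we have $L=2/(r\Lambda)\to0$, so the probability of a chimera vanishes as the ring grows.

Coherence has been established here through mean phase velocities and the mean-square estimate of Theorem 3(a), with errors that vanish away from the borders. Exact phase locking inside the domains is not proved. Other open problems are the critical values $\kappa=2/3$ and $\kappa=1$, longer rings for $\kappa>1$, and unequally spaced frequency levels.
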